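\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\tV}{\widetilde V}

\begin{document}
\title{{\bf Finiteness of Abelian sandpile avalanches
  in dimensions $d\ge 3$ by double counting}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotesize
\begin{quote}
{\bf Abstract:}
J\'arai and Redig proved that in the infinite volume limit of the
stationary Abelian sandpile on $\Zd$, $d\ge3$, an added grain almost
surely starts a finite avalanche. We give a short proof by counting
spanning trees of finite graphs. The one-end theorem for the uniform
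spanning forest, and the tools behind its various proofs, are replaced
by an elementary inequality: a certain sum over the ancestor--descendant
pairs of a uniform spanning tree has mean at most a constant times the
trace of the Green function. The one-end theorem for $d\ge3$ follows as
a by-product.
\end{quote}
\normalsize

\section{Introduction}

The Abelian sandpile of Bak, Tang and Wiesenfeld \cite{btw} is the basic
example of self-organized criticality. In a finite volume
$V\subset\Zd$ its stationary law $\mu_V$ is uniform on the recurrent
configurations, which Dhar \cite{dhar} characterized and which Majumdar
and Dhar \cite{md} put in bijection with spanning trees. Ivashkevich,
Ktitarev and Priezzhev \cite{ikp} split an avalanche into waves, and
matched waves with spanning forests that have two components.

The measures $\mu_V$ converge to a measure $\mu$ as $V$ increases to
$\Zd$ \cite{aj,jr,jw}. The central result of J\'arai and Redig
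\cite{jr}, on which their construction of the infinite volume dynamics
rests, is that avalanches are $\mu$-almost surely finite when $d\ge3$.
Tail bounds were later obtained in \cite{bhj,hut20,lls}, and Bou-Rabee
\cite{br} has recently settled the case $d=2$.

The earlier proofs for $d\ge3$ that we know of reduce the problem to the
finiteness of one tree: the component of the origin in the uniform
spanning forest in which the origin is wired to infinity. In \cite{jr}
this finiteness is derived, with Wilson's algorithm, from the theorem
that every tree of the uniform spanning forest has one end
\cite{pem,blps}. Hutchcroft has given two short proofs of the one-end
theorem. One combines cycle-breaking dynamics with Wilson's algorithm and
the ergodic theorem \cite{hut16}, and the other uses random
interlacements \cite{hut18}. The most direct route has been that of
Lyons, Morris and Schramm \cite{lms}, who explore the component of the
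origin edge by edge. They use Morris's conductance martingale, a capacity
estimate in a half-space, and a lower bound on the chance that the
exploration dies out.

The proof below needs none of these tools, and uses nothing about the
geometry of an infinite forest. Root a spanning tree $T$ of the wired
volume $V$ at the sink, let $D_x$ be the set of descendants of $x$,
including $x$, and put
\begin{equation}\label{e:energy}
  \cE(T)=\sum_{x\in V}\ \sum_{y\in D_x\setminus\{x\}}
  \frac1{|D_x\setminus D_y|}.
\end{equation}
Counting two-component forests in two ways shows that the mean of $\cE$
is at most $4d$ times the trace of the Green function, and so is $O(|V|)$
when $d\ge3$. On the other hand, if a fixed fraction of the sites have
very many descendants, then most of these sites lie on long unbranched
chains. Along such chains $|D_x|$ grows linearly on average, and
$\cE(T)/|V|$ is large because the harmonic series diverges. Hence $|D_x|$
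is tight, and the theorem follows by comparing waves with the sets $D_x$.

To our knowledge the bound on $\cE$ and its use are new. The other
ingredients are known, and we include their short proofs. The count of
waves in Lemma~\ref{l:wave} is one half of the correspondence of
\cite{ikp}; see also \cite{jr,bhj}, and \cite{br} for the form with
separate trees on the wave and on its complement. Lemma~\ref{l:green} is
a classical formula in the spirit of Kirchhoff; see
\cite[Section 2.2]{kkw}. Turning a wave into a set $D_x$ by adding an edge
on a coordinate axis is a step that also appears in \cite{br}. The
comparison of branch points with leaves in Lemma~\ref{l:chains} is the
counting idea of Burton and Keane \cite{bk}. Finally,
Lemma~\ref{l:energy} exploits the fact that a two-component forest does
not remember where it was cut. A related re-rooting symmetry is used for
mass transport in \cite{bhj}.

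Section~\ref{s:defs} lists the standard facts that we quote and states
the theorem. Section~\ref{s:aval} reduces the theorem to tightness of the
waves, and Section~\ref{s:waves} reduces that to tightness of $|D_x|$,
which is proved in Section~\ref{s:desc}. For background on the model we
recommend the surveys \cite{hlmppw,jarai}.

\section{Notation and definitions}\label{s:defs}

Throughout, $d\ge3$ and $V$ is a finite nonempty subset of $\Zd$. The
\emph{wired graph} $\tV$ is obtained by collapsing $\Zd\setminus V$ to one
vertex $s$, the sink, and discarding loops. Its edges are identified with
the edges of $\Zd$ that have an endpoint in $V$. Limits in $V$ are taken
along all finite sets, directed by inclusion.

Let $\Delta_V$ be the matrix indexed by $V$ with entries $2d$ on the
diagonal, $-1$ at pairs of neighbours and $0$ elsewhere, and let
$G_V=\Delta_V^{-1}$. Then $2d\,G_V$ is the Green function of simple random
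walk killed on leaving $V$. Let $2d\,G$ be the Green function of the walk
on $\Zd$. Since $d\ge3$, we have \cite[Section 1.5]{lawler}
\begin{equation}\label{e:G}
  G_V(x,y)\le G(x,y),\qquad G(x,x)=G(0,0)<\infty,\qquad
  \lim_{|z|\to\infty}G(0,z)=0 .
\end{equation}

\subsection{Recurrent configurations}

Let $H$ be a finite connected loopless multigraph with a sink. We write
$\tau(H)$ for its number of spanning trees, and $\deg_U(y)$ for the number
of edges from a vertex $y$ to a set of vertices $U$. A
\emph{configuration} $\eta$ gives each non-sink vertex a height in
$\{1,2,\dots\}$. A vertex whose height exceeds its degree is
\emph{unstable} and may \emph{topple}, sending one grain along each of its
edges. Grains that reach the sink are lost. A configuration is
\emph{stable} if it has no unstable vertex. A nonempty set $U$ of non-sink
vertices is \emph{forbidden} if $\eta(y)\le\deg_U(y)$ for all $y\in U$,
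and $\eta$ is \emph{allowed} if no set is forbidden. Let $\delta_x$ denote
a single grain at $x$. We use three basic facts
\cite{dhar,md}; see also \cite{hlmppw,jarai}.

\begin{itemize}
\item[(S1)] Toppling unstable vertices leads to a stable configuration in
  finitely many steps. Neither the result nor the number of topplings at
  any vertex depends on the order.
\item[(S2)] The recurrent configurations are exactly the stable allowed
  ones. They are permuted by the map $a_x$ that sends $\eta$ to the
  stabilization of $\eta+\delta_x$.
\item[(S3)] There are exactly $\tau(H)$ stable allowed configurations.
\end{itemize}

Fact (S3) remains true for disconnected $H$. Both numbers are then zero,
because a component without the sink is forbidden in every stable
configuration. We write $\cR_V$ for the set of recurrent configurations on
$\tV$, and $\mu_V$ for the uniform measure on $\cR_V$.

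\subsection{Spanning trees and two-component forests}

Let $\nu_V$ be the uniform measure on spanning trees of $\tV$. The only
result about it that we quote is the existence of its limit, a consequence
of Rayleigh monotonicity (\cite{pem}, \cite[Section 5]{blps}):

\begin{itemize}
\item[(T)] If an event $E$ depends on finitely many edges of $\Zd$, then
  $\lim_V\nu_V(E)$ exists.
\end{itemize}

In a spanning tree $T$ of $\tV$, the \emph{parent edge} of $x\in V$ is the
first edge of the path from $x$ to $s$, and $x$ is a \emph{child} of the
other endpoint of that edge. The set $D_x=D_x(T)$ of \emph{descendants} of
$x$ consists of the sites whose path to $s$ contains $x$.

By a \emph{forest} we always mean a spanning forest of $\tV$ with exactly
two components. The component of a forest $F$ that does not contain $s$ is
its \emph{floating tree}, and we denote its vertex set by $A(F)$. Deleting
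the parent edge of $x$ from $T$ gives a forest with $A(F)=D_x$.
Conversely, adding to a forest $F$ an edge from $x\in A(F)$ to a vertex
outside $A(F)$ gives a spanning tree with $D_x=A(F)$.

\subsection{Infinite volume: the result}

For $\eta\in\{1,\dots,2d\}^{\Zd}$ and $x,y\in V$, let $N_V(x,y,\eta)$ be
the number of topplings at $y$ when the restriction of $\eta+\delta_x$ to
$V$ is stabilized in $\tV$. Topplings that are possible in $V$ are also
possible in any larger volume, so by (S1) this number is non-decreasing in
$V$. Its limit is denoted $N(x,y,\eta)$, and the \emph{avalanche cluster}
of $x$ is $\cC_x(\eta)=\{y:N(x,y,\eta)>0\}$.

\begin{theorem}[J\'arai and Redig \cite{jr}]\label{t:main}
Let $d\ge3$, and let $\mu$ be the weak limit of $\mu_{V_i}$ along some
sequence of finite sets $V_i$ increasing to $\Zd$. Then for every
$x\in\Zd$,
\[
  \mu\Big(\sum_{y\in\Zd}N(x,y,\eta)<\infty\Big)=1 .
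\]
In particular, $\mu(|\cC_x|<\infty)=1$.
\end{theorem}

The limit $\mu$ does not depend on the sequence, but we shall not need
this. A translate of $\mu$ satisfies the same hypothesis as $\mu$, so we
take $x=0$ from now on.

\section{From avalanches to waves}\label{s:aval}

Let $0\in V$ and let $\eta$ be stable on $\tV$. Following \cite{ikp}, we
stabilize $\eta+\delta_0$ in rounds. In each round we topple $0$ once, and
then topple other unstable sites until all sites other than $0$ are
stable. A new round starts if $0$ is unstable. The set of sites that
topple in a round is called a \emph{wave}. It is connected and contains
$0$.

No site topples twice in a round. Indeed, the first site to do so would
not be $0$, so it would have started the round stable, lost $2d$ grains
and received at most $2d$. It follows that $0$ regains at most the $2d$
grains it has lost, so its height at the start of every round is exactly
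$2d+1$.

The next proposition is proved in Sections \ref{s:waves} and \ref{s:desc}.

\begin{proposition}\label{p:waves}
We have
\[
  \lim_{r\to\infty}\ \limsup_V\
  \mu_V(\text{some wave has at least $r$ sites})=0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} (assuming Proposition
\ref{p:waves})]
Let $B_r=[-r,r]^d\cap\Zd$. In $\eta+\delta_0$, topple unstable sites of
$B_r$ until there are none, keeping the grains that land outside $B_r$.
Let $E_r$ be the event that some site outside $B_r$ is then unstable. This
event depends only on the heights in $B_{r+1}$.

In every volume $V\supseteq B_{r+1}$, the stabilization may begin with
these topplings. If $E_r$ fails, they are the whole avalanche in every
such $V$, and so $\sum_yN(0,y,\eta)<\infty$. If $E_r$ occurs, some wave in
$V$ connects $0$ to the outside of $B_r$, and has at least $r$ sites.
Therefore
\begin{align*}
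  \mu\Big(\sum_yN(0,y,\eta)=\infty\Big)
  &\le\mu(E_r)=\lim_{i\to\infty}\mu_{V_i}(E_r)\\
  &\le\limsup_V\mu_V(\text{some wave has at least $r$ sites}).
\end{align*}
Now let $r\to\infty$.
\end{proof}

\section{Tightness of waves}\label{s:waves}

We bound waves by forests, and then forests by sets of descendants. We
begin with two known counting lemmas.

\begin{lemma}\label{l:wave}
Let $0\in A\subseteq V$. The number of $\eta\in\cR_V$ for which some wave
equals $A$ is at most the number of forests $F$ with $A(F)=A$.
\end{lemma}

\begin{proof}
Regard $A$ and $\tV\setminus A$ as induced subgraphs of $\tV$, with sinks
$0$ and $s$ respectively. The number of forests in question is
$\tau(A)\,\tau(\tV\setminus A)$.

For each $\eta$ in question, let $\xi$ be the configuration at the start
of the first round whose wave is $A$. It stabilizes to $a_0\eta$, so it
determines $\eta$ by (S2). It therefore suffices to count the possible
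$\xi$. We know that $\xi(0)=2d+1$. Also, $\xi$ is allowed, because
$\eta+\delta_0$ is allowed and toppling preserves this property: if $U$ is
forbidden after $z$ topples, then $U\ne\{z\}$ since heights stay positive,
and $U\setminus\{z\}$ was forbidden before.

A site $y\in V\setminus A$ receives $\deg_A(y)$ grains in the round and
does not topple. So $\xi(y)\le2d-\deg_A(y)$, which is the degree of $y$ in
$\tV\setminus A$. Thus the restriction of $\xi$ to $V\setminus A$ is stable
and allowed on $\tV\setminus A$. By (S3) there are at most
$\tau(\tV\setminus A)$ possibilities for it.

For $y\in A\setminus\{0\}$ put $\zeta(y)=\xi(y)-2d+\deg_A(y)$, so that
$\zeta(y)\le\deg_A(y)$. Given a nonempty $U\subseteq A\setminus\{0\}$, let
$y$ be the first site of $U$ to topple in the round. Until then it has
received grains only from $A\setminus U$, so
$\xi(y)+\deg_A(y)-\deg_U(y)>2d$, that is, $\zeta(y)>\deg_U(y)$. Hence
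$\zeta$ is positive (take $U$ to be a single site), stable and allowed on
$A$. By (S3) there are at most $\tau(A)$ possibilities for $\zeta$, and
hence for the restriction of $\xi$ to $A$.
\end{proof}

\begin{lemma}\label{l:green}
For $x,y\in V$, the number of forests $F$ with $x,y\in A(F)$ equals
$\tau(\tV)\,G_V(x,y)$.
\end{lemma}

\begin{proof}
Fix $x$, call this number $h(y)$, and put $h(s)=0$. For an edge $e$ from
$y\in V$ to $z$,
\[
  h(y)-h(z)=\#\{F:x,y\in A(F),\ z\notin A(F)\}
           -\#\{F:x,z\in A(F),\ y\notin A(F)\}.
\]
By adding $e$ to $F$, we see that the two terms count the spanning trees
whose path from $x$ to $s$ crosses $e$ out of $y$ and into $y$,
respectively. Sum over the $2d$ edges at $y$. Each tree contributes $1$ if
$y=x$ and $0$ otherwise, so $\Delta_Vh=\tau(\tV)\,\delta_x$.
\end{proof}

The remaining input is the following, whose proof occupies
Section~\ref{s:desc}.

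\begin{proposition}\label{p:desc}
For every $r\ge1$ the limit $\theta_r=\lim_V\nu_V(|D_x|\ge r)$ exists and
does not depend on $x\in\Zd$. Moreover, $\theta_r\to0$ as $r\to\infty$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:waves} (assuming Proposition
\ref{p:desc})]
Fix $L\ge1$, let $z_j=(j,0,\dots,0)$, and let $V$ contain
$z_0,\dots,z_L$. Consider the forests $F$ with $0\in A(F)$ and
$|A(F)|\ge r$. By Lemma~\ref{l:green}, at most $\tau(\tV)\,G(0,z_L)$ of
them have $z_L\in A(F)$. For each of the others there is a $j<L$ with
$z_j\in A(F)$ and $z_{j+1}\notin A(F)$. Adding the edge $\{z_j,z_{j+1}\}$
gives a spanning tree with $|D_{z_j}|\ge r$, and for fixed $j$ this map is
injective. Since $|\cR_V|=\tau(\tV)$, Lemma~\ref{l:wave} now gives
\begin{equation}\label{e:reduction}
  \mu_V(\text{some wave has at least $r$ sites})
  \le G(0,z_L)+\sum_{j=0}^{L-1}\nu_V(|D_{z_j}|\ge r).
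\end{equation}
The right side tends to $G(0,z_L)+L\theta_r$ as $V$ increases to $\Zd$.
Let $r\to\infty$, and then $L\to\infty$ using \eqref{e:G}.
\end{proof}

\section{Tightness of the number of descendants}\label{s:desc}

We compare an upper and a lower bound for the sum $\cE(T)$ defined in
\eqref{e:energy}.

\begin{lemma}\label{l:energy}
For every $V$ we have
$\displaystyle\E_{\nu_V}\cE\le4d\sum_{x\in V}G_V(x,x)$.
\end{lemma}

\begin{proof}
Deleting an edge from the floating tree of a forest $F$ splits $A(F)$ into
two sets, which we call \emph{branches} of $F$. There are $2(|A(F)|-1)$
branches in all.

Take a spanning tree $T$, a site $x$, and $y\in D_x\setminus\{x\}$. Let
$e$ be the parent edge of $x$, and put
\[
  F=T\setminus\{e\},\qquad S=D_x\setminus D_y .
\]
Then $S$ is a branch of $F$, cut off by the parent edge of $y$. The triple
$(F,S,e)$ determines $(T,x,y)$: we have $T=F\cup\{e\}$, the site $x$ is
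the endpoint of $e$ in $S$, and $y$ is the only vertex outside $S$ that is
joined to $S$ in $F$. Given $F$ and $S$, there are at most $2d|S|$ choices
for $e$, and each contributes $1/|S|$ to $\sum_T\cE(T)$. So each branch of
each forest contributes at most $2d$, and
\[
  \sum_T\cE(T)\le4d\sum_F|A(F)|=4d\,\tau(\tV)\sum_{x\in V}G_V(x,x),
\]
where the last step is Lemma~\ref{l:green} with $y=x$.
\end{proof}

The lower bound is deterministic.

\begin{lemma}\label{l:chains}
For every spanning tree $T$ of $\tV$ and every integer $m\ge2$,
\[
  \#\{x\in V:|D_x|\ge m^2\}
  \le\frac{2|V|}{m}+\sqrt{\frac{|V|\,\cE(T)}{\log m}} .
\]
\end{lemma}

\begin{proof}
Let $X=\{x\in V:|D_x|\ge m^2\}$. This set contains every site on the path
from one of its points to $s$, so it spans a union of rooted subtrees of
$T$. Their leaves, the points of $X$ with no child in $X$, have disjoint
sets of descendants. So there are at most $|V|/m^2$ leaves. In a finite
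rooted tree, the vertices with two or more children are fewer than the
leaves. Hence all but at most $2|V|/m^2$ points $x\in X$ have exactly one
child in $X$. For these points, call that child $c(x)$.

Let $X_k\subseteq X$ be the set on which the $k$-th iterate $c^k$ is
defined, so that $X_1\supseteq X_2\supseteq\cdots$. Since $c$ is
injective, each iteration loses at most $2|V|/m^2$ points, and
\begin{equation}\label{e:Xm}
  |X_m|\ge|X|-2|V|/m .
\end{equation}

The sets $D_x\setminus D_{c(x)}$, $x\in X_1$, are disjoint, because the
path to $s$ from any point of $D_x\setminus D_{c(x)}$ first meets $X$ at
$x$. Their sizes therefore add up to at most $|V|$. Telescoping, and using
again that $c$ is injective, we obtain
\[
  \sum_{x\in X_k}|D_x\setminus D_{c^k(x)}|
  =\sum_{i=0}^{k-1}\sum_{x\in X_k}|D_{c^i(x)}\setminus D_{c^{i+1}(x)}|
  \le k|V| .
\]
The pairs $(x,c^k(x))$ are distinct for distinct $(x,k)$. So, by the
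Cauchy--Schwarz inequality,
\[
  \cE(T)\ge\sum_{k=1}^m\sum_{x\in X_k}\frac1{|D_x\setminus D_{c^k(x)}|}
  \ge\sum_{k=1}^m\frac{|X_k|^2}{k|V|}
  \ge\frac{|X_m|^2}{|V|}\,\log m .
\]
Together with \eqref{e:Xm}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:desc}]
For $x\in A\subseteq V$, we have $D_x=A$ if and only if exactly one edge of
$T$ joins $A$ to its complement and that edge is incident to $x$. Only
finitely many connected sets $A\ni x$ have fewer than $r$ sites. So, for
all large $V$, the event $\{|D_x|<r\}$ is one fixed event depending on
finitely many edges, and the limit $\theta_r$ exists by (T). It does not
depend on $x$, because
\begin{equation}\label{e:shift}
  \nu_V(|D_x|\ge r)=\nu_{V-x}(|D_0|\ge r).
\end{equation}

Take expectations in Lemma~\ref{l:chains}. By Jensen's inequality,
Lemma~\ref{l:energy} and \eqref{e:G},
\begin{equation}\label{e:average}
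  \frac1{|V|}\sum_{x\in V}\nu_V(|D_x|\ge m^2)
  \le\frac2m+\sqrt{\frac{4d\,G(0,0)}{\log m}} .
\end{equation}
Now take $V=B_R$ and let $R\to\infty$. For any fixed finite set $W$, the
fraction of sites $x\in V$ with $V-x\supseteq W$ tends to $1$. By
\eqref{e:shift}, the left side of \eqref{e:average} therefore tends to
$\theta_{m^2}$. Thus $\theta_{m^2}\to0$ as $m\to\infty$, and since
$\theta_r$ is non-increasing, $\theta_r\to0$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{remark}
Proposition~\ref{p:desc} contains the one-end theorem of \cite{pem,blps}
for $\Zd$, $d\ge3$. It says that in the limit of the measures $\nu_V$,
almost surely every site lies in a finite set that is joined to its
complement by exactly one edge of the random subgraph. Such a site cannot
lie on a doubly infinite path.
\end{remark}

\begin{remark}
Since $G(0,z_L)\le CL^{2-d}$, inequalities \eqref{e:reduction} and
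\eqref{e:average} give
\[
  \mu(\cC_0\not\subseteq B_r)\le C(\log r)^{-(d-2)/(2d-2)},\qquad r\ge2,
\]
with $C$ depending only on $d$. This is far weaker than the power laws
obtained by longer arguments in \cite{bhj,hut20,lls}.
\end{remark}

\end{document}
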